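\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Isolated singularities and lightlike planes]{Isolated singularities of prescribed mean curvature graphs in Minkowski $3$-space, via lightlike planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Keywords and phrases:} prescribed mean curvature, spacelike graph, isolated singularity, nodal set.\\
\textit{2020 Mathematics Subject Classification:} 35J62, 53C42.}

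\begin{abstract}
We give a short proof of the G\'alvez--Jim\'enez--Mira classification of non-removable isolated singularities of spacelike graphs with real analytic prescribed mean curvature in Minkowski $3$-space. The proof does not need their hypotheses on the Hessian determinant and on the sign of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasilinear equation
\begin{equation}\label{main}
(1-z_y^2)z_{xx}+2z_xz_yz_{xy}+(1-z_x^2)z_{yy}=2\cH\,(1-z_x^2-z_y^2)^{3/2},
\end{equation}
where $\cH=\cH(x,y,z)$ is a given real analytic function. A solution $z(x,y)$ is \emph{elliptic} if $z_x^2+z_y^2<1$. Its graph is then a spacelike surface of mean curvature $\cH$ in the Minkowski space $\LL^3$. We look at elliptic solutions on a punctured disk
$$\Omega=\{(x,y):0<(x-x_0)^2+(y-y_0)^2<\rho^2\},$$
and we call the singularity at $(x_0,y_0)$ \emph{non-removable} if $z$ has no $C^2$ extension across that point.

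Bartnik \cite{Bar} showed that at such a singularity the graph is asymptotic to a half light cone. For $\cH=0$ the singularities were studied by Kobayashi \cite{Ko} and Ecker \cite{Ec}, and described in terms of Weierstrass data by Fern\'andez, L\'opez and Souam \cite[Lemma 2.1]{FLS}. For constant $\cH\neq0$, Brander \cite{Br} constructed singular surfaces from Cauchy data along the singular set.

G\'alvez, Jim\'enez and Mira \cite{GJM} classified the non-removable singularities for analytic $\cH>0$, assuming that $z_{xx}z_{yy}-z_{xy}^2$ has no zeros near the puncture. They suggested that this assumption should be unnecessary. It also appears in the later adaptation of their method to weighted maximal surfaces \cite{MMS}. We prove their theorem in the following stronger form.

\begin{theorem}\label{th:main}
Let $\cH$ be real analytic on a neighborhood $\cO\subset\R^3$ of $p_0=(x_0,y_0,z_0)$. Let $\cA_1$ be the set of germs at $(x_0,y_0)$ of elliptic solutions of \eqref{main} such that:
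\begin{enumerate}
\item $z\in C^2(\Omega)$ for some punctured disk $\Omega$ centered at $(x_0,y_0)$;
\item $z\in C^0(\overline\Omega)$ and $z(x_0,y_0)=z_0$;
\item the singularity at $(x_0,y_0)$ is non-removable.
\end{enumerate}
Let $\cA_2$ be the set of real analytic, $2\pi$-periodic functions $A:\R\to\R\setminus\{0\}$.

Then there is an explicit bijection $\cA_1\to\cA_2$. The function $A$ assigned to $z$ has the sign of $z-z_0$ near the puncture, and it is determined by
\begin{equation}\label{exp}
z(x_0+t\cos\vartheta,\;y_0-t\sin\vartheta)=z_0+t-\frac{t^3}{6A(\vartheta)^2}+O(t^4),
\end{equation}
where $t\to0$ with the sign of $A$. At the same points,
\begin{equation}\label{hess}
z_{xx}z_{yy}-z_{xy}^2=-\frac{1}{A(\vartheta)^2}+O(t),
\end{equation}
uniformly in $\vartheta$. In particular, the Hessian determinant of every $z\in\cA_1$ is negative near the puncture.
\end{theorem}

By the last assertion, $\cA_1$ is exactly the class considered in \cite{GJM}, where non-removability is a standing assumption. The bijection is also the one of \cite{GJM}, as we check in Section \ref{sec:class}. So Theorem \ref{th:main} contains Theorems 1 and 3 of that paper. We do not discuss its additional asymptotic results for non-analytic $\cH$.

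The proof rests on one observation. A spacelike graph meets a lightlike plane through $p_0$ in a set that projects injectively to a line, so at most two arcs of the intersection can end at $p_0$. On the other hand, in conformal parameters these arcs can be counted from a Taylor expansion. Comparing the two counts shows that a singularity with the conformal type of a punctured disk is removable. In the remaining case it shows that the limit null curve at the singularity is nowhere zero, regular and embedded.

In \cite{GJM} these facts have separate proofs. They use Bartnik's theorem, univalence of the gradient map, an energy estimate with the Courant--Lebesgue lemma, the Akutagawa--Nishikawa representation \cite{AN}, and two applications of nodal theory, one of them to an equation for the Gauss map. Here Lemma \ref{lem:count} takes the place of all of these. In the existence part, a change to polar coordinates replaces the covering and degree arguments, and also yields \eqref{exp}. Apart from linear elliptic theory, we quote only the classical results listed in Section \ref{sec:conf}.

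Several ideas are borrowed. The use of conformal parameters, the limit null curve, its normalization and the Cauchy problem \eqref{cauchy} all come from \cite{GJM}. Counting the arcs of plane sections is the method of Rad\'o and Kneser for minimal surfaces and harmonic maps \cite{Ra,Du}. Nodal arcs of the height function are used for the present problem in \cite{FLS,GJM}; what we add is to use all lightlike planes instead of the horizontal one. The harmonicity of the leading Taylor term is the elementary analytic case of a theorem of Hartman and Wintner \cite{HW}. The proof of Lemma \ref{lem:reg} combines subharmonic auxiliary functions of the kind used by Heinz \cite{He} with an iteration of Campanato type.

Section \ref{sec:conf} introduces conformal parameters and shows that the parametrization is analytic at the singularity. Section \ref{sec:rem} contains the counting lemma and the removability result. In Section \ref{sec:nonrem} we attach Cauchy data to each non-removable singularity, and in Section \ref{sec:exist} we build a singularity from such data. Section \ref{sec:class} completes the proof of Theorem \ref{th:main} and gives examples.

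\section{Conformal parameters at an isolated singularity}\label{sec:conf}

After a translation, $p_0$ is the origin. The metric of $\LL^3$ is $\la\,,\ra=dx^2+dy^2-dz^2$, and its cross product is defined by $\la X\times Y,W\ra=-\det(X,Y,W)$. A vector $n$ is \emph{null} if $n\neq0$ and $\la n,n\ra=0$. The symbols $|X|$ and $X\cdot Y$ are Euclidean. The operators $\nabla,\Delta$ are the flat ones in the variable $w=u+iv$. We write
$$\Gamma_R=\{w\in\C/2\pi\Z:0<v<R\}.$$

Besides the maximum principle and the regularity theory of linear elliptic equations \cite[Chapters 2, 4, 6]{GT}, we use the following facts. In (M) and (CK), $F$ is a real analytic $\R^3$-valued map.
\begin{enumerate}
\item[(U)] \emph{Uniformization} \cite{FK}. An oriented smooth Riemannian surface homeomorphic to an open annulus is conformally equivalent to $\{r_1<|\zeta|<r_2\}$ for some $0\le r_1<r_2\le\infty$.
\item[(M)] \emph{Morrey's analyticity theorem} \cite[\S6.7]{Mo}. A $C^\infty$ solution of $\Delta\psi=F(\psi,\nabla\psi)$ on a disk is real analytic. A solution that is $C^\infty$ on a closed half-disk and vanishes on the diameter extends analytically across the open diameter.
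\item[(CK)] \emph{The Cauchy--Kovalevskaya theorem} \cite[Chapter 3]{Jo}. Given analytic $2\pi$-periodic values of $\psi(u,0)$ and $\psi_v(u,0)$ for which $F$ is defined, the system $\Delta\psi=F(\psi,\nabla\psi)$ has an analytic solution near the circle $\{v=0\}\subset\C/2\pi\Z$, unique as a germ along the circle.
\item[(I)] \emph{The inverse function theorem.} An analytic map between surfaces that is injective on a compact set, and has non-zero Jacobian at each point of that set, is an analytic diffeomorphism on a neighborhood of it.
\end{enumerate}

\subsection{The conformal system}

Let $\psi(u,v)=(x,y,z)$ parametrize a spacelike graph, with
\begin{equation}\label{conf}
\la\psi_u,\psi_u\ra=\la\psi_v,\psi_v\ra=\lambda^2>0,\qquad \la\psi_u,\psi_v\ra=0,\qquad x_uy_v-x_vy_u>0 .
\end{equation}
If $N$ is the upward unit normal and $H$ the mean curvature, then $\psi_u\times\psi_v=\lambda^2N$ and $\Delta\psi=2H\lambda^2N$. So the graph solves \eqref{main} if and only if
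\begin{equation}\label{sys}
\Delta\psi=2\cH(\psi)\,\psi_u\times\psi_v .
\end{equation}

Until the end of Section \ref{sec:nonrem}, $z$ is an elliptic solution of \eqref{main} satisfying conditions (1) and (2) of Theorem \ref{th:main}. By Schauder theory, $z\in C^\infty(\Omega)$. Apply (U) to $\Omega$ with the induced metric. Replacing $\zeta$ by $1/\zeta$ if needed, we may assume that the inner end $|\zeta|\to r_1$ corresponds to the puncture. Put $\zeta=w$ if $r_1=0$, and $\zeta=r_1e^{-iw}$ if $r_1>0$. We obtain an injective parametrization $\psi:M\to\LL^3$ of the graph near the origin that satisfies \eqref{conf} and \eqref{sys}. It extends continuously by $\psi=0$ to the inner boundary $Z$ of $M$, where
\begin{align*}
M&=\{0<|w|<R\}, & Z&=\{0\} &&\text{(\emph{punctured case}), or}\\
M&=\Gamma_R, & Z&=\R/2\pi\Z &&\text{(\emph{annular case}).}
\end{align*}

\subsection{An analytic extension lemma}

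\begin{lemma}\label{lem:reg}
In both cases $\psi$ extends to a real analytic map on a neighborhood of $Z$.
\end{lemma}

\begin{proof}
In the annular case, extend $\psi$ provisionally by $\psi(u,-v)=-\psi(u,v)$. Let $D$ be a small disk of radius $2r_0$ centered at a point of $Z$, and let $D'$ be the concentric disk of radius $r_0$. Then $\psi$ is continuous in $D$. By \eqref{sys}, $|\Delta\psi|\le a|\nabla\psi|^2$ in $D\setminus Z$, where $a>0$ bounds $|\cH|$ near the origin. The main point is to bound $\nabla\psi$.

Let $C$ be an absolute constant such that every $\R^3$-valued harmonic map $h$ on a disk of radius $r$ satisfies $|\nabla h|\le C\sup|h|/r$ on the concentric disk of radius $r/2$. Fix $\tau\in(0,1/2)$ and $\delta>0$ with
$$C\tau+2a\delta\le\tau^{3/4},$$
and take $D$ so small that $\psi(D)$ has diameter at most $\delta$.

For $c\in\psi(D)$ and $|e|=1$, the function $f=e\cdot\psi+a|\psi-c|^2$ is subharmonic in $D$. Indeed, off $Z$ we have $\Delta f\ge(-a+2a-2a^2\delta)|\nabla\psi|^2\ge0$. In the punctured case, a point is removable for continuous subharmonic functions. In the annular case, $\psi$ has mean zero on circles centered on $Z$, so the mean of $f$ on them is at least $a|c|^2$, which is its value at the center.

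Fix $w\in D'\setminus Z$. For $r\le r_0$, let $B_r$ be the disk of center $w$ and radius $r$, and let $h_r$ be the harmonic map on $B_r$ that equals $\psi$ on $\partial B_r$. Put $c=\psi(w)$ and $\omega(r)=\sup_{B_r}|\psi-c|$. The maximum principle for $f-e\cdot h_r$, with $e$ arbitrary, gives
\begin{equation}\label{approx}
|\psi-h_r|\le a\,\omega(r)^2\quad\text{in }B_r .
\end{equation}
Since $|h_r-c|\le\omega(r)$, we have $|\nabla h_r|\le C\omega(r)/r$ in $B_{r/2}$. Hence
$$\omega(\tau r)\le C\tau\,\omega(r)+2a\,\omega(r)^2\le\tau^{3/4}\omega(r).$$
So $\omega(r_j)\le\delta\tau^{3j/4}$ for the radii $r_j=\tau^jr_0$. Now \eqref{approx} gives $|h_{r_j}-h_{r_{j+1}}|\le2a\delta^2\tau^{3j/2}$ in $B_{r_{j+1}}$, and therefore
$$|\nabla h_{r_j}(w)-\nabla h_{r_{j+1}}(w)|\le\frac{2Ca\delta^2}{\tau r_0}\,\tau^{j/2},\qquad |\nabla h_{r_0}(w)|\le\frac{C\delta}{r_0}.$$
Because $\psi$ is smooth near $w$, $\nabla h_r(w)\to\nabla\psi(w)$ as $r\to0$. Summing over $j$ shows that $\nabla\psi$ is bounded in $D'\setminus Z$.

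Thus $\Delta\psi$ is bounded in $D'\setminus Z$, and its Newtonian potential $V$ is of class $C^{1,1/2}$. The map $\psi-V$ is continuous in $D'$ and harmonic off $Z$, and in the annular case it is odd in $v$. So it is harmonic in $D'$, and $\psi$ is locally $C^{1,1/2}$ there. We now discard the odd extension. The right-hand side of \eqref{sys} is H\"older continuous up to $Z$, and $\psi=0$ on $Z$. By repeated use of interior or boundary Schauder regularity, $\psi$ is $C^\infty$ up to $Z$. The lemma follows from (M).
\end{proof}

\section{Lightlike planes and removable singularities}\label{sec:rem}

For a null vector $n$ put $\phi=\la\psi,n\ra$. The zero set of $\phi$ corresponds to the section of the graph by the lightlike plane $n^\perp$. Expanding $n$ in the orthonormal frame $\psi_u/\lambda,\psi_v/\lambda,N$ gives $|\nabla\phi|^2=\lambda^2\la N,n\ra^2$. Hence, by \eqref{sys},
\begin{equation}\label{phi}
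|\Delta\phi|=2|\cH(\psi)|\,\lambda\,|\nabla\phi|\quad\text{in }M .
\end{equation}

\begin{lemma}\label{lem:count}
Let $n$ be any null vector.
\begin{enumerate}
\item[(a)] In the punctured case, $\nabla\phi(0)\neq0$.
\item[(b)] In the annular case, $\phi_v(u,0)$ has at most two zeros in $\R/2\pi\Z$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{nodal arc} we mean a continuous curve $\gamma:(0,\epsilon]\to M$ on which $\phi=0$ and which tends to a point of $Z$ as its parameter tends to $0$.

\emph{There are no three pairwise disjoint nodal arcs.} To see this, scale $n$ and rotate the $(x,y)$-axes so that $n=(1,0,1)$. In the graph coordinates, $\phi=x-z(x,y)$. As $|z_x|<1$ and $z$ is continuous at the origin, $\phi$ is strictly increasing on every chord $y=\text{const}$ of the disk $\Omega\cup\{0\}$. So $y$ is injective on the zero set of $\phi$ in this disk, and this set contains the origin. Along a nodal arc, then, $y$ is never zero and tends to zero, so it takes all small values of one sign. Among three nodal arcs two have the same sign, and these two meet.

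\emph{Construction of nodal arcs.} Let $w_0\in Z$. By Lemma \ref{lem:reg}, $\phi$ is analytic near $w_0$. We have $\phi(w_0)=0$, and $\phi$ is not identically zero near $w_0$, by the monotonicity just observed. Let $P$ be the first non-zero homogeneous term of its Taylor series at $w_0$, of degree $k\ge1$. Since $\lambda$ is bounded near $Z$, \eqref{phi} gives $\Delta\phi=O(|w-w_0|^{k-1})$ in $M$. As $\Delta P$ is homogeneous of degree $k-2$, it follows that $\Delta P=0$. Writing $w-w_0=se^{i\alpha}$, we get
$$P=c\,s^k\sin(k\alpha-\alpha_0),\qquad c\neq0 .$$
The function $s^{-k}\phi$ is analytic in $(s,\alpha)$ up to $s=0$, where it equals $c\sin(k\alpha-\alpha_0)$ and has $2k$ simple zeros. By the implicit function theorem, $\phi$ vanishes on $2k$ curves that leave $w_0$ in the corresponding $2k$ directions. Short pieces of such curves are disjoint, away from their initial points, if the initial points or the directions differ.

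In the punctured case all $2k$ curves are nodal arcs. So $k=1$, which is (a).

In the annular case $\phi(u,0)=0$, so we may take $\alpha_0=0$, that is, $P=c\operatorname{Im}(w-w_0)^k$. The $k-1$ curves with directions $j\pi/k$, $0<j<k$, enter $\Gamma_R$ and are nodal arcs. Moreover,
$$\phi_v(u,0)=ck(u-w_0)^{k-1}+O(|u-w_0|^k).$$
Thus a zero of $\phi_v(u,0)$ of multiplicity $m$ is the endpoint of $m$ disjoint nodal arcs. This proves (b).
\end{proof}

\begin{lemma}\label{lem:rem}
In the punctured case, $z$ extends analytically across the origin.
\end{lemma}

\begin{proof}
The equalities in \eqref{conf} persist at $w=0$. Suppose that $\lambda(0)=0$. Then $\psi_u(0)$ and $\psi_v(0)$ are orthogonal to themselves and to each other. Let $n$ be one of them that is non-zero, or any null vector if both vanish. Then $n$ is null and $\nabla\phi(0)=0$, contrary to Lemma \ref{lem:count}(a).

So $\lambda(0)>0$, and $\psi$ is an analytic spacelike immersion at $0$. Hence $w\mapsto(x,y)$ has an analytic local inverse at the origin, and $z$ is an analytic function of $(x,y)$ there.
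\end{proof}

\section{Cauchy data of a non-removable singularity}\label{sec:nonrem}

Assume now that $z\in\cA_1$. By Lemma \ref{lem:rem} we are in the annular case.

\subsection{The limit null curve}

Following \cite{GJM}, we call the analytic curve $b(u)=\psi_v(u,0)$ the \emph{limit null curve} of $\psi$. Since $\psi_u(u,0)=0$, \eqref{conf} gives $\la b,b\ra=0$. Lemma \ref{lem:count}(b) says that, for each null vector $n$, the function $\la b,n\ra$ has at most two zeros, counted with multiplicity.

\begin{lemma}\label{lem:curve}
We have $b=b_3\,(\cos\sigma,-\sin\sigma,1)$, where $b_3$ has no zeros and $\sigma$ is an analytic diffeomorphism of $\R/2\pi\Z$ with $\sigma'>0$.
\end{lemma}

\begin{proof}
Fix $u_0$. Since $b\not\equiv0$, we can write $b(u)=(u-u_0)^mc(u)$ near $u_0$, with $m\geq0$, $c$ analytic and $c(u_0)\neq0$. Put $n=c(u_0)$. From $\la c,c\ra\equiv0$ we get $\la c(u_0),n\ra=\la c'(u_0),n\ra=0$. So $n$ is null and $\la b,n\ra$ vanishes to order at least $m+2$ at $u_0$. This forces $m=0$.

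Thus $b$ is null everywhere, and it has the stated form with $b_3\neq0$ and some analytic map $\sigma$ of the circle to itself. For $n=b(u_0)$,
$$\la b(u),n\ra=b_3(u)\,b_3(u_0)\,\big(\cos(\sigma(u)-\sigma(u_0))-1\big).$$
This function has a zero of order at least two at $u_0$. So the order is exactly two and there is no other zero. That is, $\sigma'(u_0)\neq0$, and $\sigma(u)\neq\sigma(u_0)$ for $u\neq u_0$. Hence $\sigma$ is a diffeomorphism. Finally, $\psi=vb+O(v^2)$ gives
\begin{equation}\label{jac}
x_uy_v-x_vy_u=b_3^2\,\sigma'\,v+O(v^2),
\end{equation}
and so $\sigma'>0$ by \eqref{conf}.
\end{proof}

\subsection{Normalization of the conformal parameter}

\begin{lemma}\label{lem:norm}
For some $A\in\cA_2$, the graph of $z$ near the origin is parametrized, for small $v>0$, by an analytic solution of the Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
\Delta\psi&=2\cH(\psi)\,\psi_u\times\psi_v,\\
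\psi(u,0)&=0,\\
\psi_v(u,0)&=A(u)\,(\cos u,-\sin u,1).
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\sigma$ holomorphically to a neighborhood of $Z$ in $\C/2\pi\Z$. By (I) it is a biholomorphism between two neighborhoods of $Z$, and it preserves the side $v>0$ because $\sigma'>0$. The system \eqref{sys} is invariant under holomorphic changes of parameter. So $\psi\circ\sigma^{-1}$ solves \eqref{cauchy}, with $A$ defined by $A\circ\sigma=b_3/\sigma'$.
\end{proof}

This is the \emph{canonical conformal parametrization} of \cite{GJM}.

\section{Construction of conelike singularities}\label{sec:exist}

\begin{theorem}\label{th:exist}
Let $A\in\cA_2$, and let $\psi$ be the analytic solution of \eqref{cauchy} given by {\rm(CK)}. For small $v>0$, $\psi$ parametrizes the graph of an elliptic solution $z_A\in\cA_1$ of \eqref{main}. Near the origin $z_A$ has the sign of $A$, and it satisfies \eqref{exp} and \eqref{hess}.
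\end{theorem}

\begin{proof}
Put $Z=\R/2\pi\Z$ and $b=A\,(\cos u,-\sin u,1)$. Then
$$\la b,b\ra=0,\qquad \la b',b'\ra=-\la b,b''\ra=A^2 .$$
In this proof $O(v^k)$ stands for $v^k$ times a function analytic near $Z$, and likewise for $O(t^k)$. Such remainders may be differentiated.

\begin{claim}\label{c1}
The map $\psi$ satisfies \eqref{conf} for small $v>0$.
\end{claim}

By \eqref{cauchy}, $\Delta\psi$ is orthogonal to $\psi_u$ and $\psi_v$, so $\la\psi_w,\psi_w\ra$ is holomorphic. On $Z$ it equals $-\la b,b\ra/4=0$, so it vanishes identically. This gives the equalities in \eqref{conf}. The inequalities hold because $\la\psi_u,\psi_u\ra=A^2v^2+O(v^3)$ and, as in \eqref{jac}, $x_uy_v-x_vy_u=A^2v+O(v^2)$.

\begin{claim}\label{c2}
For small $v>0$, $\psi$ parametrizes a graph $z=z_A(x,y)$ over a punctured neighborhood of the origin.
\end{claim}

The initial data give $x+iy=vA(u)e^{-iu}(1+O(v))$. Write the last factor as $e^{p+iq}$, where $p,q$ are real, analytic near $Z$, and zero on $Z$. Then
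$$x+iy=te^{-i\vartheta},\qquad \vartheta=u-q,\qquad t=A(u)\,v\,e^{p}.$$
The map $(u,v)\mapsto(\vartheta,t)$ of the cylinder $(\R/2\pi\Z)\times\R$ is the identity on $Z$, where its Jacobian is $A\neq0$. By (I) it is an analytic diffeomorphism between two neighborhoods of $Z$. It takes the side $v>0$ to the side on which $t$ has the sign of $A$. On that side $(\vartheta,t)$ are polar coordinates for the punctured $(x,y)$-plane, with $|t|$ as radius. This proves the claim, and shows that $z=z_A$ is an analytic function of $(\vartheta,t)$ up to $t=0$.

By Claims \ref{c1} and \ref{c2} and \eqref{sys}, $z_A$ is an elliptic solution of \eqref{main}. It extends continuously to the origin with value $0$.

\begin{claim}\label{c3}
$z=t-\dfrac{t^3}{6A(\vartheta)^2}+O(t^4)$.
\end{claim}

Evaluate the system in \eqref{cauchy} and its $v$-derivative on $Z$, where $\psi_u=\psi_{uu}=0$. This gives $\psi_{vv}=0$ and $\psi_{vvv}=-b''+2\cH(0)\,b'\times b$ on $Z$. Hence
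$$\psi=vb+\frac{v^3}{6}\big(2\cH(0)\,b'\times b-b''\big)+O(v^4),$$
and so
$$t^2-z^2=\la\psi,\psi\ra=\frac{A(u)^2v^4}{3}+O(v^5)=\frac{t^4}{3A(\vartheta)^2}+O(t^5).$$
Also $z=A(u)v+O(v^2)=t+O(t^2)$. Dividing by $t+z=2t+O(t^2)$ proves the claim.

Claim \ref{c3} is \eqref{exp}. It shows that $z_A$ has the sign of $A$ and that $z_A/\sqrt{x^2+y^2}$ tends to $1$ or to $-1$. So $z_A$ is not differentiable at the origin, and $z_A\in\cA_1$. Finally, the formula for the Hessian determinant in polar coordinates gives
\begin{align*}
z_{xx}z_{yy}-z_{xy}^2&=z_{tt}\Big(\frac{z_t}{t}+\frac{z_{\vartheta\vartheta}}{t^2}\Big)-\Big(\partial_t\frac{z_\vartheta}{t}\Big)^2\\
&=\Big(-\frac{t}{A(\vartheta)^2}+O(t^2)\Big)\Big(\frac1t+O(t)\Big)+O(t^2),
\end{align*}
which is \eqref{hess}.
\end{proof}

\section{The classification and some examples}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:exist} defines a map $A\mapsto z_A$ from $\cA_2$ to $\cA_1$. It is injective, because $z_A$ determines the sign of $A$ and, by \eqref{exp}, also $A^2$. It is surjective by Lemma \ref{lem:norm} and the uniqueness in (CK). Its inverse is the required bijection, and \eqref{exp} and \eqref{hess} hold by Theorem \ref{th:exist}.
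\end{proof}

By \eqref{cauchy}, the bijection sends $z$ to the third coordinate of the limit null curve of its canonical conformal parametrization. This is the map of \cite[Theorem 3]{GJM}. The canonical parametrization is unique as a germ, since $z$ determines $A$ and $A$ determines $\psi$.

The following statement makes the curvature blow-up found in \cite{GJM} quantitative, and recovers the description of radial solutions given there.

\begin{corollary}
Let $z\in\cA_1$ correspond to $A\in\cA_2$. In the coordinates of \eqref{exp}, the Gaussian curvature $K$ of the graph satisfies $t^4K\to A(\vartheta)^2$ as $t\to0$. If $\cH$ is invariant under rotations about the vertical line through $p_0$, then $z$ is radial if and only if $A$ is constant.
\end{corollary}

\begin{proof}
Claim \ref{c3} gives $1-z_x^2-z_y^2=t^2/A(\vartheta)^2+O(t^3)$. The first assertion follows from \eqref{hess} and $K=-(z_{xx}z_{yy}-z_{xy}^2)/(1-z_x^2-z_y^2)^2$. If $\cH$ is rotationally invariant, rotations act on $\cA_1$, and by \eqref{exp} they act on $\cA_2$ by translating the variable. The bijection matches the fixed points of the two actions.
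\end{proof}

\begin{examples}
For $\cH=0$ and constant $A$, the solution of \eqref{cauchy} is $\psi=A(\sinh v\cos u,-\sinh v\sin u,v)$. This is the Lorentzian catenoid
$$z=A\operatorname{arcsinh}(t/A)=t-\frac{t^3}{6A^2}+O(t^5).$$
For $\cH=1$ and $A=-1/4$, the rotational example in \cite[Section 6]{GJM} is the graph
$$z=\arctan(2t)-t=t-\frac83\,t^3+O(t^5),\qquad t=-\sqrt{x^2+y^2},$$
again in agreement with \eqref{exp}.
\end{examples}

\end{document}
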